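\documentclass[a4paper,reqno,11pt]{amsart}

\usepackage{amssymb,mathrsfs}
\usepackage[margin=2.4cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cF}{\mathscr{F}}
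\newcommand{\td}{\,\mathrm{d}}
\newcommand{\pt}{\partial_t}
\newcommand{\mr}{\mathring}
\newcommand{\pair}[1]{\langle #1\rangle}
\newcommand{\wto}{\rightharpoonup}

\title[Weak solutions to a hybrid Vlasov-MHD model: a short proof]{A Short Proof of the Existence of Global Weak Solutions\\ to a Hybrid Vlasov-MHD Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Cheng, S\"uli and Tronci that the three-dimensional incompressible hybrid Vlasov-magnetohydrodynamic system has global weak solutions for arbitrary finite-energy data with a bounded, integrable particle density. The particle trajectories and finitely many Fourier modes of the fields are found together, by solving one ordinary differential equation in a Banach space. This equation inherits the energy law exactly. One weighted inequality then controls all the coupling terms, and the Arzel\`a--Ascoli theorem produces a limit at every time. The argument needs no mollification, no Schauder theorem, no linear parabolic theory and no Aubin--Lions lemma. It gives the energy inequality, and the conservation of mass and momentum, at every time rather than at almost every time.
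\end{abstract}

\maketitle

\section{\bf Introduction}\label{sec:intro}

Hybrid models of magnetized plasmas describe the bulk of the plasma by magnetohydrodynamics (MHD) and a dilute population of energetic particles by a kinetic equation. In the current-coupling scheme \cite{Tronci} the two components exchange momentum and energy through the Lorentz force. Cheng, S\"uli and Tronci \cite{CST} derived an incompressible, viscous and resistive version of this scheme and proved that it has global weak solutions for large data. The purpose of this article is to prove their theorem by a much shorter argument. For the physical background we refer to \cite[Section 2]{CST}.

\subsection{Mathematical setup}

Let $\T=\R/(2\pi\mathbb{Z})$, and write $\bz=(\bx,\bv)$ for a point of the phase space $\Omega=\T^3\times\R^3$. The unknowns are the particle density $f(t,\bx,\bv)\ge0$, the fluid velocity $\bU(t,\bx)$ and the magnetic field $\bB(t,\bx)$. We abbreviate
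\[
\bW=(\bU,\bB),\qquad S=(f,\bW),\qquad \bF_\bW(\bx,\bv)=(\bv-\bU(\bx))\times\bB(\bx).
\]
With the physical constants set to one, as in \cite{CST}, the system is
\begin{subequations}\label{eq}
\begin{align}
&\pt f+\bv\cdot\nabla_\bx f+\bF_\bW\cdot\nabla_\bv f=0,\\
&\pt\bU+(\bU\cdot\nabla)\bU-(\bB\cdot\nabla)\bB-\Delta\bU+\nabla\mathcal{P}=-\int_{\R^3}f\,\bF_\bW\td\bv,&&\nabla\cdot\bU=0,\label{eq:U}\\
&\pt\bB+(\bU\cdot\nabla)\bB-(\bB\cdot\nabla)\bU-\Delta\bB=0,&&\nabla\cdot\bB=0.
\end{align}
\end{subequations}
Here $\mathcal P$ is the pressure, and differential operators without a subscript act in $\bx$.

We write $\|\cdot\|_r$ for the $L^r$ norm and $\pair{\cdot,\cdot}$ for the $L^2$ inner product, over $\T^3$ or $\Omega$ as appropriate. Let $H\subset L^2(\T^3;\R^6)$ be the space of pairs of divergence-free fields. The state $S$ takes values in the separable Hilbert space $\cH=L^2(\Omega)\times H$, and its energy is
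\[
\cE(S)=\frac12\int_\Omega|\bv|^2f\td\bz+\frac12\|\bW\|_2^2 .
\]
Throughout the article the initial datum $\mr S=(\mr f,\mr\bW)$ is fixed and satisfies
\begin{equation}\label{data}
0\le\mr f\in L^1(\Omega)\cap L^\infty(\Omega),\qquad \mr\bW\in H,\qquad \cE(\mr S)<\infty .
\end{equation}

\subsection{Main result}

Theorem \ref{thm:main} states that every datum \eqref{data} gives rise to a weak solution of \eqref{eq} on $[0,\infty)$. The solution is weakly continuous in $\cH$, its density is nonnegative, and neither its energy nor any $L^r$ norm of its density ever exceeds the initial value. This contains the main result of \cite{CST}, Theorem 5.8 there, under the same hypotheses and with the same notion of solution.

\subsection{Mathematical literature}

The only earlier proof known to us is that of \cite{CST}. It mollifies the equations and the data, develops a smooth theory for a linearized MHD system, verifies the hypotheses of Schauder's theorem on a short time interval, and iterates. The mollification is removed by means of the Aubin--Lions--Simon lemma and a study of the weak limits of the velocity moments. A further argument, based on Lebesgue points and on a redefinition of the solution at exceptional times, gives the weak formulation at every time.

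The proof below differs in two respects. First, we never decouple the kinetic equation from the fluid equations. In Lagrangian variables the Galerkin system is a single ordinary differential equation, so its solvability reduces to the Picard--Lindel\"of theorem. Second, we write the three equations as one weak identity with one nonlinear term. That term is estimated once, and the estimate gives both the compactness and the passage to the limit, at every time and for all the unknowns at once.

The ingredients have well-known antecedents. Galerkin approximation, followed by the Arzel\`a--Ascoli theorem and an inequality like \eqref{ehrling}, is Hopf's method for the Navier--Stokes equations \cite{Hopf}. Taking the characteristic flow as the unknown comes from the mean-field theory of Braun and Hepp \cite{BH} and Dobrushin \cite{Dob}; see \cite{Golse}. Weak solutions of drag-coupled Vlasov--Navier--Stokes systems were constructed in \cite{AB,BDGM,Yu}, among other works. The schemes closest to ours are the spectral truncations used for drag-coupled systems by Danchin \cite{Danchin} and by Dechicha and Hmidi \cite{DH}. The latter also use a single approximation parameter and retain the energy structure. Both close the coupling by a separate fixed point argument. Finally, inequality \eqref{weighted} is the dual form of the classical $L^{5/3}$ bound on $\int f\td\bv$ (cf.\ \cite[Proposition 3.1]{CST}), and it is proved by the same splitting of the velocity space. We use no result from these papers, only textbook analysis.

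Section \ref{sec:cons} contains the weak identity and the estimates of its nonlinear term. The approximate solutions are constructed in Section \ref{sec:gal}, and we pass to the limit in Section \ref{sec:limit}.

\section{\bf Conservation properties and bounds on the coupling terms}\label{sec:cons}

Test the three equations in \eqref{eq} with a scalar function $g(t,\bx,\bv)$ and with divergence-free fields $\varphi(t,\bx)$ and $\psi(t,\bx)$, respectively, and add the results. With $\xi=(\varphi,\psi)$ and $\Phi=(g,\xi)$, this gives the weak form of the system:
\begin{equation}\label{weak}
\pair{S(t),\Phi(t)}-\pair{S(0),\Phi(0)}=\int_0^t\Big(\pair{S,\pt\Phi}+\cA(f,\bW;\Phi)-\pair{\nabla\bW,\nabla\xi}\Big)\td s,
\end{equation}
where
\begin{align*}
\cA(f,\bW;\Phi)&=\int_\Omega f\,\big(\bv\cdot\nabla_\bx g+\bF_\bW\cdot(\nabla_\bv g-\varphi)\big)\td\bz+Q(\bW;\xi),\\
Q(\bW;\xi)&=\int_{\T^3}\big(\bU\cdot(\bU\cdot\nabla)\varphi-\bB\cdot(\bB\cdot\nabla)\varphi+\bB\cdot(\bU\cdot\nabla)\psi-\bU\cdot(\bB\cdot\nabla)\psi\big)\td\bx .
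\end{align*}
The energy law comes from the following cancellation. If $\bW\in H$ is smooth and $f$ is integrable with compact support, then
\begin{equation}\label{cancel}
\cA(f,\bW;\Phi)=0\qquad\text{for }\ \Phi=\big(\tfrac12|\bv|^2,\bW\big).
\end{equation}
Indeed, $\bF_\bW\cdot(\bv-\bU)=0$ pointwise, and $Q(\bW;\bW)=\int_{\T^3}\big(\bU\cdot\nabla\frac12|\bW|^2-\bB\cdot\nabla(\bU\cdot\bB)\big)\td\bx=0$.

All the densities that we meet will lie in the set
\[
\cF=\Big\{h:\ 0\le h\le M,\ \int_\Omega(1+|\bv|^2)\,h\td\bz\le M\Big\},\qquad M:=\|\mr f\|_\infty+\|\mr f\|_1+2\cE(\mr S),
\]
which is bounded in $L^2(\Omega)$. The letter $C$ denotes constants that depend only on $M$; any further dependence is shown by a subscript.

\begin{lemma}\label{lem:F}
\textup{(i)} For all $h\in\cF$ and $a\in L^5(\T^3)$,
\begin{equation}\label{weighted}
\int_\Omega h(\bx,\bv)\,|a(\bx)|^2\td\bz\le C\|a\|_5^2 .
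\end{equation}
\textup{(ii)} Let $h_n\in\cF$ and $h_n\wto h$ in $L^2(\Omega)$. Then $h\in\cF$,
\[
\int_\Omega|\bv|^2h\td\bz\le\liminf_{n\to\infty}\int_\Omega|\bv|^2h_n\td\bz,\qquad \|h\|_r\le\liminf_{n\to\infty}\|h_n\|_r\quad(1\le r\le\infty),
\]
and $\int_\Omega h_nG\td\bz\to\int_\Omega hG\td\bz$ whenever $G/(1+|\bv|)\in L^\infty(\Omega)$.
\end{lemma}

\begin{proof}
(i) By homogeneity we may take $\|a\|_5=1$. Separating the regions $|\bv|\ge|a(\bx)|$ and $|\bv|<|a(\bx)|$, we find
\[
\int_\Omega h|a|^2\td\bz\le\int_\Omega h|\bv|^2\td\bz+M\int_{\T^3}\frac{4\pi}3|a|^3\,|a|^2\td\bx\le 6M .
\]

(ii) The sets $\cF$, $\{h\ge0:\int|\bv|^2h\le c\}$ and $\{h:\|h\|_r\le c\}$ are convex. They are closed in $L^2(\Omega)$, by Fatou's lemma along almost everywhere convergent subsequences. Hence they are weakly closed, which proves all but the last assertion. For the last one, let $R\ge1$. The restriction of $G$ to $\{|\bv|\le R\}$ is in $L^2$, while $\int_{|\bv|>R}(1+|\bv|)(h_n+h)\td\bz\le 4M/R$. Let $n\to\infty$ and then $R\to\infty$.
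\end{proof}

\begin{proposition}\label{prop:A}
Let $\Phi=(g,\xi)$ be a $C^1$ function of $(\bx,\bv)$ with $|\Phi|_*:=\|\nabla_\bz g\|_\infty+\|\xi\|_\infty+\|\nabla\xi\|_\infty<\infty$. For all $h\in\cF$ and $\bW,\bW'\in L^5(\T^3;\R^6)$,
\begin{align}
|\cA(h,\bW;\Phi)-\cA(h,\bW';\Phi)|&\le C|\Phi|_*\big(1+\|\bW\|_5+\|\bW'\|_5\big)\|\bW-\bW'\|_5,\label{A:lip}\\
|\cA(h,\bW;\Phi)|&\le C|\Phi|_*\big(1+\|\bW\|_5^2\big).\label{A:bound}
\end{align}
Moreover, if $h_n\in\cF$ and $h_n\wto h$ in $L^2(\Omega)$, then
\begin{equation}\label{A:weak}
\cA(h_n,\bW;\Phi)\to\cA(h,\bW;\Phi).
\end{equation}
\end{proposition}

\begin{proof}
We have $\bF_\bW-\bF_{\bW'}=(\bv-\bU)\times(\bB-\bB')-(\bU-\bU')\times\bB'$, so that
\[
|\bF_\bW-\bF_{\bW'}|\le\big(|\bv|+|\bW|+|\bW'|\big)\,|\bW-\bW'| .
\]
The Cauchy--Schwarz inequality for the measure $h\td\bz$ and \eqref{weighted} therefore give
\[
\int_\Omega h\,|\bF_\bW-\bF_{\bW'}|\td\bz\le C\big(1+\|\bW\|_5+\|\bW'\|_5\big)\|\bW-\bW'\|_5 .
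\]
The quadratic term $Q$ satisfies \eqref{A:lip} because $L^5(\T^3)\subset L^2(\T^3)$. This proves \eqref{A:lip}. Taking $\bW'=0$ and noting that $|\cA(h,0;\Phi)|\le M|\Phi|_*$ gives \eqref{A:bound}.

If $\bW$ is bounded, \eqref{A:weak} follows from Lemma \ref{lem:F}(ii). The general case follows because bounded fields are dense in $L^5$ and \eqref{A:lip} is uniform in $h\in\cF$.
\end{proof}

\section{\bf The Galerkin system: existence of solutions via an ordinary differential equation}\label{sec:gal}

Let $H_N\subset H$ be the finite-dimensional space of trigonometric polynomials whose frequencies $k$ satisfy $|k|_\infty\le N$, and let $P_N:H\to H_N$ be the orthogonal projection. The union of the spaces $H_N$ is dense in $H$. We truncate the datum by setting
\[
\mr S_N=(\mr f_N,P_N\mr\bW),\qquad \mr f_N=\mr f\,\mathbf 1_{\{|\bv|\le N\}} .
\]
Then $\mr S_N\to\mr S$ in $\cH$ and $\cE(\mr S_N)\le\cE(\mr S)$.

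We use the Picard--Lindel\"of theorem in the following form. An autonomous equation in a Banach space whose right-hand side is Lipschitz on bounded sets has, for each initial value, a unique maximal $C^1$ solution on an interval $[0,T_*)$; if $T_*<\infty$, this solution is unbounded.

\begin{proposition}\label{prop:gal}
For each $N\ge1$ there is a map $S_N=(f_N,\bW_N):[0,\infty)\to L^2(\Omega)\times H_N$ with $S_N(0)=\mr S_N$ that satisfies \eqref{weak} for all $t\ge0$, all $g\in C^1([0,t]\times\Omega)$ and all $\xi\in C^1([0,t];H_N)$. For all $t\ge0$, the function $f_N(t)$ is nonnegative and compactly supported, $\|f_N(t)\|_r=\|\mr f_N\|_r$ for $1\le r\le\infty$, and
\begin{equation}\label{energy:N}
\cE(S_N(t))+\int_0^t\|\nabla\bW_N\|_2^2\td s=\cE(\mr S_N).
\end{equation}
\end{proposition}

\begin{proof}
\textit{Step 1: local solution.} Regard functions of $\bx\in\T^3$ as periodic functions on $\R^3$, and let $D=[0,2\pi]^3\times\{|\bv|\le N\}$. We seek $\bZ=(\bX,\bV)$ and $\bW$, with $(\bZ,\bW)$ in the Banach space $C(D;\R^6)\times H_N$, such that
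\begin{equation}\label{ode}
\begin{aligned}
\dot\bX&=\bV,\qquad \dot\bV=\bF_\bW(\bZ),\\
\pair{\dot\bW,\xi}&=Q(\bW;\xi)-\pair{\nabla\bW,\nabla\xi}-\int_D\mr f\;\bF_\bW(\bZ)\cdot\varphi(\bX)\td\bz\quad\text{for all }\xi=(\varphi,\psi)\in H_N,
\end{aligned}
\end{equation}
with $\bZ(0,\bz)=\bz$ and $\bW(0)=P_N\mr\bW$. On $H_N$ the $L^2$ norm is equivalent to the $C^1$ norm, and $\mr f$ is integrable. Hence the right-hand side of \eqref{ode} is Lipschitz on bounded sets. Let $(\bZ,\bW_N)$ be the maximal solution, defined on $[0,T_*)$.

\smallskip
\textit{Step 2: the density.} The vector field $(\bv,\bF_{\bW_N(t)})$ on $\Omega$ is smooth in $\bz$, with derivatives continuous in $(t,\bz)$. It is affine in $\bv$, and it is divergence-free in $\bz$. By Liouville's theorem its flow $\Theta_t$, $0\le t<T_*$, consists of volume-preserving diffeomorphisms of $\Omega$. By uniqueness of trajectories, $\Theta_t(\bz)=\bZ(t,\bz)$ for $\bz\in D$, modulo the periods. Define $f_N(t)=\mr f_N\circ\Theta_t^{-1}$. This function is nonnegative and compactly supported, it has the same $L^r$ norms as $\mr f_N$, and
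\begin{equation}\label{push}
\int_\Omega f_N(t)\,G\td\bz=\int_D\mr f(\bz)\,G(\bZ(t,\bz))\td\bz\qquad\text{for all }G\in C(\Omega).
\end{equation}
Differentiating \eqref{push} with $G=g(t,\cdot)$, we obtain
\[
\frac{\mathrm d}{\mathrm dt}\pair{f_N,g}=\int_\Omega f_N\big(\pt g+\bv\cdot\nabla_\bx g+\bF_{\bW_N}\cdot\nabla_\bv g\big)\td\bz .
\]
Again by \eqref{push}, the integral over $D$ in \eqref{ode} equals $\int_\Omega f_N\bF_{\bW_N}\cdot\varphi\td\bz$. Adding the formula for $\frac{\mathrm d}{\mathrm dt}\pair{\bW_N,\xi}$ provided by \eqref{ode} and integrating in time, we get \eqref{weak} for $t<T_*$.

\smallskip
\textit{Step 3: energy and continuation.} Take $\Phi=(\frac12|\bv|^2,\bW_N)$ in \eqref{weak}. Since $\pair{S_N,\pt\Phi}=\frac12\frac{\mathrm d}{\mathrm dt}\|\bW_N\|_2^2$, the cancellation \eqref{cancel} gives \eqref{energy:N} for $t<T_*$. Thus $\bW_N$ is bounded in $H_N$, and hence in $L^\infty(\T^3)$, so that $|\dot\bZ|\le C_N(1+|\bZ|)$. By Gronwall's inequality $\bZ$ is bounded in $C(D;\R^6)$ on bounded time intervals. Therefore $T_*=\infty$.
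\end{proof}

In particular, for all $N\ge1$ and $t,T\ge0$,
\begin{equation}\label{uniform}
f_N(t)\in\cF,\qquad\|\bW_N(t)\|_2^2\le M,\qquad\int_0^T\|\bW_N\|_{H^1}^2\td s\le(T+1)M .
\end{equation}

\section{\bf Proof of the main result: passage to the limit}\label{sec:limit}

\subsection{Compactness of the sequence $\{S_N\}$}

By the Rellich--Kondrashov theorem, the embeddings $H^1(\T^3)\subset L^5(\T^3)$ and $L^2(\T^3)\subset H^{-1}(\T^3)$ are compact. By Ehrling's lemma \cite[Chapter 1, Lemme 5.1]{Lions}, the first of these facts implies that for each $\delta>0$ there is a constant $C_\delta$ such that
\begin{equation}\label{ehrling}
\|w\|_5^2\le\delta\|w\|_{H^1}^2+C_\delta\|w\|_{H^{-1}}^2\qquad\text{for all }w\in H^1(\T^3).
\end{equation}

\begin{lemma}\label{lem:comp}
There is a weakly continuous map $S=(f,\bW):[0,\infty)\to\cH$ with $S(0)=\mr S$ such that, along a subsequence,
\begin{equation}\label{conv}
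S_N(t)\wto S(t)\ \text{ in $\cH$ for every }t\ge0,\qquad \bW_N\to\bW\ \text{ in $L^2(0,T;L^5)$ for every }T>0 .
\end{equation}
For every $t\ge0$ we have $f(t)\in\cF$ and
\begin{equation}\label{ineq}
f(t)\ge0,\qquad\|f(t)\|_r\le\|\mr f\|_r\quad(1\le r\le\infty),\qquad\cE(S(t))+\int_0^t\|\nabla\bW\|_2^2\td s\le\cE(\mr S).
\end{equation}
\end{lemma}

\begin{proof}
Let $\Phi=(g,\xi)$ be independent of time, with $g\in C_c^1(\Omega)$ and $\xi\in H_m$ for some $m$. Then $\pair{\nabla\bW_N,\nabla\xi}=-\pair{\bW_N,\Delta\xi}$ is uniformly bounded. For $N\ge m$ and $0\le t_1\le t_2\le T$, we deduce from \eqref{weak}, \eqref{A:bound}, \eqref{ehrling} and \eqref{uniform} that
\[
|\pair{S_N(t_2)-S_N(t_1),\Phi}|\le C_\Phi\int_{t_1}^{t_2}\big(1+\|\bW_N\|_5^2\big)\td s\le C_\Phi\big(\delta(T+1)M+(1+C_\delta M)(t_2-t_1)\big).
\]
As $\delta$ is arbitrary, the functions $\pair{S_N(\cdot),\Phi}$, $N\ge m$, are equicontinuous on $[0,T]$. Choose a countable family of such $\Phi$ that is dense in $\cH$. The Arzel\`a--Ascoli theorem and a diagonal argument give a subsequence along which $\pair{S_N(\cdot),\Phi}$ converges locally uniformly to a continuous function for each $\Phi$ in the family. Since $S_N(t)$ is bounded in $\cH$ uniformly in $N$ and $t$, the same holds for every $\Phi\in\cH$. This defines a weakly continuous, hence measurable, map $S$ with $S(0)=\mr S$, and proves the first half of \eqref{conv}.

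Lemma \ref{lem:F}(ii) gives $f(t)\in\cF$ and the first two inequalities in \eqref{ineq}. The quantities $\cE(S(t))$ and $\|\nabla\bW(s)\|_2\in[0,\infty]$ are lower semicontinuous under the convergence just established, so the third inequality follows from \eqref{energy:N} and Fatou's lemma. In particular, $\bW$ obeys the same bounds \eqref{uniform} as $\bW_N$.

Finally, $\|\bW_N(t)-\bW(t)\|_{H^{-1}}$ is uniformly bounded, and it tends to zero for every $t$ by the compactness of $L^2\subset H^{-1}$. By \eqref{ehrling} and dominated convergence,
\[
\limsup_{N\to\infty}\int_0^T\|\bW_N-\bW\|_5^2\td s\le4\delta(T+1)M .
\]
Letting $\delta\to0$ gives the second half of \eqref{conv}.
\end{proof}

\subsection{The limit is a weak solution}

\begin{definition}\label{def:weak}
A \emph{weak solution} of \eqref{eq} on $[0,T]$ with datum $\mr S$ is a pair $S=(f,\bW)$ with
\[
f\in L^\infty\big(0,T;L^1(\Omega)\cap L^\infty(\Omega)\big),\qquad\bW\in L^\infty(0,T;H)\cap L^2(0,T;H^1),\qquad S(0)=\mr S,
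\]
that has the following two properties.
\begin{enumerate}
\item[(a)] The identity \eqref{weak} holds for every $t\in[0,T]$, every $g\in C_c^1([0,T]\times\Omega)$ and all divergence-free $\varphi,\psi\in C^1([0,T]\times\T^3;\R^3)$.
\item[(b)] The inequalities \eqref{ineq} hold for almost every $t\in[0,T]$.
\end{enumerate}
\end{definition}

This is \cite[Definition 5.4]{CST}, whose three integral identities are obtained from \eqref{weak} by setting two of $g,\varphi,\psi$ equal to zero.\footnote{In the version of \cite{CST} that we consulted, the term $\bB\times\int\bv f\td\bv$ in that definition is misprinted with a minus sign. We use the sign dictated by \eqref{eq:U}, which is also the sign in the approximate problem of \cite{CST}.}

\begin{theorem}\label{thm:main}
For every datum $\mr S$ satisfying \eqref{data} there is a weakly continuous map $S:[0,\infty)\to\cH$ that is a weak solution of \eqref{eq} on $[0,T]$ for every $T>0$. It satisfies \eqref{ineq} for every $t\ge0$.
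\end{theorem}

\begin{proof}
Let $S$ be given by Lemma \ref{lem:comp}. Only property (a) remains to be checked. Fix $0\le t\le T$ and $g\in C_c^1([0,T]\times\Omega)$.

Suppose first that $\xi\in C^1([0,T];H_m)$ for some $m$, so that $S_N$ satisfies \eqref{weak} for $N\ge m$. Write the viscous term as $\pair{\bW_N,\Delta\xi}$. Then every term other than $\cA$ converges to its counterpart for $S$, by the first half of \eqref{conv} and bounded convergence. For the nonlinear term, \eqref{A:lip} gives
\begin{align*}
\int_0^t\big|\cA(f_N,\bW_N;\Phi)-\cA(f,\bW;\Phi)\big|\td s
&\le C_\Phi\int_0^t\big(1+\|\bW_N\|_5+\|\bW\|_5\big)\|\bW_N-\bW\|_5\td s\\
&\quad+\int_0^t\big|\cA(f_N,\bW;\Phi)-\cA(f,\bW;\Phi)\big|\td s .
\end{align*}
The first integral on the right tends to zero by the second half of \eqref{conv} and the Cauchy--Schwarz inequality. In the second, the integrand tends to zero for almost every $s$ by \eqref{A:weak}, and by \eqref{A:bound} it is dominated by $C_\Phi(1+\|\bW\|_5^2)\in L^1(0,T)$. Hence $S$ satisfies \eqref{weak}.

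Now let $\xi$ be any test field allowed in (a). Its Fej\'er means in $\bx$ belong to $C^1([0,T];H_m)$, $m\ge1$, and converge to $\xi$ in $C^1([0,T]\times\T^3)$. Every term of \eqref{weak} is continuous under this convergence, by \eqref{A:bound} and \eqref{ineq}. Thus \eqref{weak} holds for $\xi$, and the proof is complete.
\end{proof}

\subsection{Further properties and extensions}

\begin{proposition}
For the solution constructed above, the mass $\int_\Omega f\td\bz$ and the total momentum $\int_\Omega\bv f\td\bz+\int_{\T^3}\bU\td\bx$ equal their initial values at every $t\ge0$.
\end{proposition}

\begin{proof}
Let $(g,\varphi,\psi)$ be $(1,0,0)$ or $(\be\cdot\bv,\be,0)$, with $\be\in\R^3$. These test functions are admissible in Proposition \ref{prop:gal}, and they make the right-hand side of \eqref{weak} vanish. So $\pair{S_N(t),\Phi}=\pair{S_N(0),\Phi}$. Both sides pass to the limit by \eqref{conv} and Lemma \ref{lem:F}(ii).
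\end{proof}

\begin{remark}
The proof does not depend on the values of the positive physical constants in \cite[Section 2]{CST}. Let $m_h$ and $q_h$ be the particle mass and charge, $\bar\varrho$ the fluid density and $\mu_0$ the magnetic constant. Give the components $f,\bU,\bB$ the weights $m_h,\bar\varrho,\mu_0^{-1}$ in the inner product of $\cH$ and in $\cE$. The coupling term in $\cA$ becomes $q_h\int_\Omega f\,\bF_\bW\cdot(\nabla_\bv g-\varphi)\td\bz$, the first term of $Q$ is multiplied by $\bar\varrho$, and the other three are multiplied by $\mu_0^{-1}$. Thus \eqref{cancel} still holds, and the rest of the argument changes only by constant factors.
\end{remark}

\begin{remark}
The hypothesis $\mr f\in L^\infty$ can be weakened to $\mr f\in L^p$ for some $p>3$. Put $p'=p/(p-1)$ and $q=2p'+3$, so that $q<6$. Replace $\|\mr f\|_\infty$ by $\|\mr f\|_p$ in $M$, and $h\le M$ by $\|h\|_p\le M$ in $\cF$, which remains bounded in $L^2(\Omega)$. By H\"older's inequality,
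\[
\int_{\{|\bv|<|a(\bx)|\}}h|a|^2\td\bz\le\|h\|_p\Big(\frac{4\pi}3\int_{\T^3}|a|^q\td\bx\Big)^{1/p'} .
\]
Hence \eqref{weighted} and \eqref{ehrling} hold with $q$ in place of $5$. The same proof then yields Theorem \ref{thm:main} with $L^p(\Omega)$ in place of $L^\infty(\Omega)$ and with $1\le r\le p$ in \eqref{ineq}.
\end{remark}

\end{document}
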